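\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,stmaryrd}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[] \textit{#1.}}
                     {\hspace*{\fill} $\square$\end{trivlist}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ox}{\overline{\xi}}
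\newcommand{\one}{\mathbf{1}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dm}{d_{\rm GH}^{\rm m}}

\begin{document}

\title{Fixpoints and domains of attraction of the recursive distribution equation for the stable tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chee, Rembart and Winkel showed that the $\alpha$-stable tree is, up to scaling, the unique and attractive fixpoint of a recursive distribution equation (RDE) among trees with height moments of all orders. We solve this RDE without moment assumptions. Its fixpoints are exactly the multiples of the stable tree decorated by a scale-invariant Poisson family of compact trees, and we determine the domain of attraction of each of them. In particular, an initial tree of height $H$ is attracted to the stable tree if and only if its marked point has the right mean height and $\bE[H^{\alpha/(\alpha-1)};\,t<\log H\le t+\sqrt t\,]=o(\sqrt t)$. For general scaling factors, we find all fixpoints and their domains of attraction when the factors have finite entropy, and we show that the classification can fail otherwise. The domain of attraction of the undecorated fixpoint is determined in all cases.
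\end{abstract}

\section{Introduction}

Random compact $\bR$-trees describe the large-scale geometry of many discrete trees. The main examples are Aldous's Brownian Continuum Random Tree (BCRT) \cite{a91} and the $\alpha$-stable trees of Duquesne and Le Gall \cite{dlg}, $\alpha\in(1,2]$, which include the BCRT for $\alpha=2$. These trees are self-similar: when cut at a suitable branch point, they fall into rescaled independent copies of themselves. For the BCRT this goes back to Aldous \cite{a94}.

Chee, Rembart and Winkel \cite{crw} turned this property into a \textit{recursive distribution equation} (RDE) in the sense of \cite{ab05},
\begin{equation}\label{rde}
\tau\overset{d}{=}g_\beta(\xi,\tau_i,i\ge0),
\end{equation}
for compact rooted $\bR$-trees with a marked point. Here $\xi=(\xi_i,i\ge0)$ is a random partition of unit mass, and $g_\beta$ multiplies distances in $\tau_i$ by $\xi_i^\beta$ and glues the trees at one point. The stable tree is a solution for an explicit $\xi$, with $\beta=1-1/\alpha$. For general $\xi$, \cite[Theorem 4.2]{crw} states that among laws with height moments of all orders, there is a unique fixpoint with a given mean height of the marked point, and that it attracts all such laws in the marked Gromov--Hausdorff topology. Some restriction is needed, since grafting a Poisson family of segments gives further solutions \cite[Remark 3.9]{crw}. This leaves two questions. What are all the solutions, and which initial laws does each of them attract?

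In this paper, we answer both questions for the stable tree (Corollary \ref{stable}). Put $p=1/\beta$. Every solution is a constant multiple of the stable tree with a Poisson family of trees grafted at points sampled from its mass measure. The heights of the grafted trees have intensity proportional to $y^{-1-p}dy$, and their shapes are i.i.d.\ with an arbitrary law. The iterates started from a tree of height $H$ converge to the undecorated stable tree if and only if the marked point has the right mean height and
\begin{equation}\label{window}
\bE\big[H^p;\ t<\log H\le t+\sqrt t\,\big]=o(\sqrt t)\qquad\text{as }t\to\infty.
\end{equation}
This is weaker than $\bE[H^p]<\infty$, and it even allows $y^p\,\bP(H>y)$ to be unbounded. There is a similar criterion for each decorated fixpoint.

For general $\xi$, the relevant quantity is the entropy $m=\bE[-\sum_i\xi_i\log\xi_i]$. If $m<\infty$, Theorems \ref{class} and \ref{attr} give all fixpoints and all domains of attraction. Proposition \ref{exotic} shows that this hypothesis cannot be dropped from the classification, and we do not describe all fixpoints when $m=\infty$. However, Theorem \ref{attr} gives the exact domain of attraction of the fixpoint of \cite{crw} for every $\xi$ considered there. It always contains the laws with the right mean and $\bP(H>y)=o(y^{-p})$.

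We now compare this with other earlier work. Albenque and Goldschmidt \cite{ag15} characterised the BCRT as the fixpoint of a related RDE among continuum trees, proved attraction in the Gromov--Prokhorov topology, and gave the example of Poisson segments. Broutin and Sulzbach \cite{bs} treated general finite concatenations, including Gromov--Hausdorff--Prokhorov convergence, and pointed out that the decorations need not be segments. So the idea of Poisson decorations is theirs; our contribution is to show that there are no other solutions. Rembart and Winkel \cite{rw} obtained uniqueness and attraction for a spinal RDE under a height moment of order larger than $p$. Iziquel \cite{iz} studied gluings along general metric spaces in the Gromov--Prokhorov topology, which does not see massless decorations. We are not aware of an earlier complete classification, or of an exact Gromov--Hausdorff domain of attraction, for an equation of this kind.

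Our approach keeps the spine martingale of \cite{crw} and their approximation by subtrees of finite depth. The new geometric ingredient is that after $n$ iterations, the length of a path minus its longest segment has a moment of order larger than $p$, uniformly in $n$. This reduces the problem to the point process of large pieces. We analyse that process by a random walk, as is customary for the smoothing transform \cite{dl83,abm}. The windows in \eqref{window} are those of random walk summability methods \cite{ds,bing}. A comparable transition from plain to decorated limits occurs for discrete snakes \cite{jm}.

Section \ref{secprelim} fixes notation and proves two estimates on the scaling factors. In Section \ref{secfix}, we construct the decorated trees, classify the fixpoints and give the example with infinite entropy. Section \ref{secattr} determines the domains of attraction and specialises the results to the stable tree.

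\section{Preliminaries}\label{secprelim}

Throughout, $C$ and $c$ denote positive finite constants that may change from line to line, and $\bN=\{0,1,2,\ldots\}$.

\subsection{$\bR$-trees and measures on sets of $\bR$-trees}

Let $(\bT,d_{\rm GH})$ be the Gromov--Hausdorff space of compact $\bR$-trees with a root $\rho$, and let $(\bT_{\rm m},\dm)$ be the space of such trees with a marked point $x$; see \cite[Section 2.1]{crw}. Both are complete and separable. The distance $\dm$ is half the infimum of the distortions of correspondences that match roots and marked points. We write $\hgt(\tau)$ for the height of $\tau$, and $y\tau$ for $\tau$ with distances multiplied by $y$. The path $\llbracket\rho,x\rrbracket$ is the \textit{spine}, and its length is $D(\tau)$.

Let $\cM$ be the set of Borel measures on $\{\tau\in\bT\colon\hgt(\tau)>0\}$ that are finite on $\{\hgt>\delta\}$ for all $\delta>0$. Let $\cC$ be the set of bounded Lipschitz functions $\phi\colon\bT\to[0,\infty)$ that vanish on $\{\hgt\le\delta\}$ for some $\delta>0$. Convergence $\Lambda_n\to\Lambda$ in $\cM$ means $\Lambda_n(\phi)\to\Lambda(\phi)$ for all $\phi\in\cC$. It is equivalent to weak convergence of the restrictions to $\{\hgt>\delta\}$ whenever $\Lambda(\hgt=\delta)=0$, cf.\ \cite{hl}, and can be checked on a countable subset of $\cC$. We regard laws on $\bT_{\rm m}$ as elements of $\cM$ by forgetting the mark and discarding the one-point tree.

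\subsection{The recursive distribution equation}

As in \cite[Theorem 4.2]{crw}, let $\xi=(\xi_i,i\ge0)$ be non-negative random variables with
$$\sum_{i\ge0}\xi_i=1,\qquad \xi_0>0,\quad\xi_1>0,\qquad\xi_0+\xi_1<1\qquad\text{a.s.},$$
and let $\beta\in(0,1)$ solve $\bE[\xi_0^\beta+\xi_1^\beta]=1$. Put $p=1/\beta>1$ and $a_i=\xi_i^\beta$. Then
$$\kappa(r):=\bE\Big[\sum_{i\ge0}a_i^r\Big]<1\ \text{ for }r>p,\qquad\kappa_0(r):=\bE[a_0^r+a_1^r]<1\ \text{ for }r>1.$$
The \textit{concatenation} $g_\beta(\xi,\tau_i,i\ge0)$ identifies the roots of all $a_i\tau_i$, $i\ge1$, with the marked point of $a_0\tau_0$. Its root is that of $a_0\tau_0$, and its marked point is that of $a_1\tau_1$. Let $\Phi_\beta(\eta)$ be its law when the $\tau_i$ are i.i.d.\ with law $\eta$ and independent of $\xi$.

Let $\bU=\bigcup_{n\ge0}\bN^n$. We write $|u|$ for the length of a word and $u|k$ for its first $k$ letters. Take i.i.d.\ copies $(\xi_{ui},i\ge0)$, $u\in\bU$, of $\xi$, and set
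$$\ox_u=\prod_{k=1}^{|u|}\xi_{u|k},\qquad A_u=\ox_u^\beta,\qquad s_u=-\log\ox_u.$$
Let $\cF_n=\sigma(\xi_u,|u|\le n)$ and $\cF=\sigma(\cF_n,n\ge0)$. Words with $\ox_u=0$ are omitted from sums. We have $\sum_{|u|=n}\ox_u=1$, and $\max_{|u|=n}\ox_u\to0$ a.s., because $\bE\sum_{|u|=n}\ox_u^2=\theta^n$ with $\theta:=\kappa(2p)<1$.

Given $\eta$, let $\tau_u$, $u\in\bU$, be i.i.d.\ with law $\eta$ and independent of $\cF$. Write $H_u=\hgt(\tau_u)$ and $D_u=D(\tau_u)$, and $H,D$ for generic copies. For any quantity $Z$ built from these variables, $Z^{(v)}$ is the same quantity built from the variables attached to the subtree of $\bU$ rooted at $v$. Define
$$\cT_0=\tau_\emptyset,\qquad\cT_{n+1}=g_\beta\big(\xi,\cT_n^{(i)},i\ge0\big).$$
For each $k\le n$, the tree $\cT_n$ is the union of the \textit{pieces} $P_v=A_v\cT_{n-k}^{(v)}$, $|v|=k$, with roots $\rho_v$. We suppress $n$ in this notation. A path from the root runs through at most $2^k$ pieces of generation $k$. The pieces of generation $n$ are $P_u=A_u\tau_u$, and we set
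$$M_n=\sup_{|u|=n}A_uH_u.$$
For $s\in\bR$ and $\Lambda\in\cM$, define $\Theta_s\Lambda\in\cM$ by $\Theta_s\Lambda(\phi)=e^s\int\phi(e^{-\beta s}\tau)\Lambda(d\tau)$. The maps $\Theta_s$ are continuous, and $\Theta_s\Theta_t=\Theta_{s+t}$. Given $\cF$, the pieces of generation $n$ have intensity measure
\begin{equation}\label{Lambdan}
\Lambda_n:=\sum_{|u|=n}\bP(A_u\tau_u\in\cdot\mid\cF)=\sum_{|u|=n}\ox_u\,\Theta_{s_u}\eta.
\end{equation}
By conditional independence,
\begin{equation}\label{MLambda}
1-e^{-\Lambda_n(\hgt>\delta)}\le\bP(M_n>\delta\mid\cF)\le\Lambda_n(\hgt>\delta).
\end{equation}

\begin{definition}[Admissible law]\rm
The law $\eta$ is \textit{admissible} if all $\cT_n$ are a.s.\ compact. In this case, $\cT_n$ has law $\Phi_\beta^n(\eta)$.
\end{definition}

Admissibility says that the iteration stays in $\bT_{\rm m}$. In \cite{crw}, a non-compact concatenation is replaced by a point, by convention. By induction, $\cT_n$ is compact if and only if for each $\delta>0$ only finitely many $u\in\bN^n$ have $A_uH_u>\delta$. So by the Borel--Cantelli lemmas, $\eta$ is admissible if and only if $\Lambda_n\in\cM$ a.s.\ for all $n$. This is automatic if $\xi$ has finitely many non-zero terms, or if $\bP(H>y)=O(y^{-p})$.

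By \cite[Lemma 4.4]{crw}, $L_n=\sum_{z\in\{0,1\}^n}A_z$ is a martingale of mean one that converges a.s.\ and in $\mathcal L^r$ for all $r\ge1$. Its limit $W$ satisfies $W=a_0W^{(0)}+a_1W^{(1)}$. If $h=\bE[D]<\infty$, then
\begin{equation}\label{spine}
D(\cT_n)=\sum_{z\in\{0,1\}^n}A_zD_z\longrightarrow hW\qquad\text{in }\mathcal L^1.
\end{equation}
Indeed, $\bE[(D(\cT_n)-hL_n)^2]=\kappa_0(2)^n\Var(D)$ if $D$ is bounded, and truncating all $D_z$ at $y$ changes the sum by $\bE[(D-y)^+]$ in $\mathcal L^1$. The largest term $M_n'=\max_{z\in\{0,1\}^n}A_zD_z$ satisfies
\begin{equation}\label{mesh}
\bE[(M_n')^q]\le\kappa_0(q)^n\,\bE[D^q],\qquad q>1.
\end{equation}

\subsection{The associated random walk}

Define $X>0$ by $\bE[F(X)]=\bE\sum_i\xi_iF(-\log\xi_i)$. Put $m=\bE[X]$, and $\sigma^2=\Var(X)$ if $m<\infty$. Let $S_n=X_1+\cdots+X_n$ be the random walk with steps distributed as $X$. Induction gives the usual many-to-one formula
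$$\bE\sum_{|u|=n}\ox_uF(s_{u|1},\ldots,s_{u|n})=\bE[F(S_1,\ldots,S_n)],\qquad F\ge0.$$
Let $\bG$ be the closed subgroup of $\bR$ generated by the support of $X$. Almost surely, all finite $s_u$ lie in $\bG$. We use the following classical facts, for which see \cite[Chapters XI and XV]{feller} and \cite{stone}.
\begin{itemize}
\item[(R1)] The renewal measure $U=\sum_n\bP(S_n\in\cdot)$ is uniformly bounded on unit intervals. If $m<\infty$, the overshoots of the walk over the levels $t\ge0$ are tight.
\item[(R2)] (Choquet--Deny.) A bounded continuous $G\colon\bR\to\bR$ with $G(s)=\bE[G(s+X)]$ for all $s$ is constant on $\bG$.
\item[(R3)] (Local limit theorems.) Suppose $0<\sigma^2<\infty$, and let $\varphi_\sigma$ be the centred normal density of variance $\sigma^2$. For some $b>0$,
$$\sqrt n\,\bP(s-b<S_n\le s)-b\,\varphi_\sigma\big((s-mn)/\sqrt n\big)\to0\quad\text{uniformly in }s.$$
If $X$ has a bounded density, the density of $(S_n-mn)/\sqrt n$ converges uniformly to $\varphi_\sigma$.
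\end{itemize}

The following estimate needs no moments of $X$. The factor $1/n$ will be essential.

\begin{lemma}\label{variance}
There is $C$ such that for all bounded measurable $G$ and all $n\ge1$,
$$\Var\Big(\sum_{|u|=n}\ox_uG(s_u)\Big)\le C\Big(\frac1n\,\bE[G(S_n)^2]+\theta^{\sqrt n}\|G\|_\infty^2\Big).$$
\end{lemma}

\begin{proof}
Call the sum $Z$ and put $G_j(s)=\bE[G(s+S_j)]$. Then
$$\bE[Z\mid\cF_{j+1}]-\bE[Z\mid\cF_j]=\sum_{|v|=j}\ox_v\sum_i\xi_{vi}\big(G_{n-j-1}(s_{vi})-G_{n-j}(s_v)\big).$$
Given $\cF_j$, the terms indexed by $v$ are independent and centred. Jensen's inequality for the inner sums and the many-to-one formula give
$$\Var(Z)\le\sum_{j=0}^{n-1}\bE\big[e^{-S_j}\Delta_j^2\big],\qquad\Delta_j=G_{n-j-1}(S_{j+1})-G_{n-j}(S_j).$$
Let $l=\lfloor\sqrt n\rfloor$. As $\bE[e^{-S_j}]=\theta^j$, the terms $j\ge l$ contribute at most $C\theta^{\sqrt n}\|G\|_\infty^2$.

For the others, use Hoeffding's decomposition \cite{hoeff} $G(S_n)=\sum_{J\subseteq\{1,\ldots,n\}}\gamma_J$. Here $\gamma_J$ is a function of $(X_j,j\in J)$ that is centred in each variable. The terms are orthogonal, and by symmetry $\bE[\gamma_J^2]=v_{|J|}$ depends only on $|J|$. Thus $V:=\bE[G(S_n)^2]=\sum_d\binom ndv_d$. We have $\Delta_j=\gamma_{\{j+1\}}+\Delta_j'$, where $\Delta_j'$ is the sum of the $\gamma_J$ with $\max J=j+1$ and $|J|\ge2$. Now
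$$\sum_{j<l}\bE\big[e^{-S_j}\gamma_{\{j+1\}}^2\big]\le\frac{v_1}{1-\theta}\le\frac{V}{(1-\theta)n},\qquad
\sum_{j<l}\bE\big[(\Delta_j')^2\big]=\sum_{d\ge2}\binom ldv_d\le\frac{l^2}{n^2}V\le\frac Vn,$$
since $\binom ld\le(l/n)^d\binom nd$. The claim follows.
\end{proof}

\subsection{Tail bounds from tightness}

\begin{lemma}\label{tails}
Let $\eta$ be admissible, let $(Z_n)$ be either $(M_n)$ or $(\hgt(\cT_n))$, and suppose that $(Z_n)$ is tight. Then the following hold as $y\to\infty$.
\begin{enumerate}
\item[\rm(i)] $\sup_n\bP(Z_n>y)=O(y^{-q})$ for each $q<p$. In particular, $\bE[D^q]<\infty$ for each $q\in(0,p)$.
\item[\rm(ii)] If $m<\infty$, then $\sup_n\bP(Z_n>y)=O(y^{-p}\log y)$.
\item[\rm(iii)] If $m<\infty$ and $\eta$ is a fixpoint, then $\bP(H>y)=O(y^{-p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $c_0>0$, choose $y_0$ with $\sup_n\bP(Z_n>y_0)\le c_0/2$. Suppose that some deterministic generation $k$ contains, with probability at least $c_0$, at least $N$ words with $s_v\le t$. Since $Z_{n+k}\ge\sup_{|v|=k}A_vZ_n^{(v)}$, we get $c_0/2\ge c_0(1-\bP(Z_n\le y_0e^{\beta t})^N)$, and so
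\begin{equation}\label{amplify}
\sup_n\bP(Z_n>y_0e^{\beta t})\le1/N.
\end{equation}

(i) Let $\gamma=q/p\in(0,1)$. Choose an integer $L$ with $\bE\sum_i\xi_i^\gamma\one\{\xi_i\ge e^{-L}\}>1$. Then $\bE\sum_{|v|=k}\ox_v^\gamma\one\{s_v\le kL\}$ grows exponentially, so it exceeds $ekL$ for some $k$. For some integer $l\ge1$, the words with $l-1<s_v\le l$ contribute more than $e$. Hence $\#\{v\in\bN^k\colon s_v\le l\}$ has mean larger than $e^{\gamma l}$, and it is bounded by $e^l$. Consider the embedded Galton--Watson process with this offspring variable. Its normalised size is bounded in $\mathcal L^2$. So by the Paley--Zygmund inequality, there is $c_0>0$ such that for each $j$, with probability at least $c_0$, generation $jk$ contains at least $e^{\gamma lj}/2$ words with $s_v\le lj$. Now apply \eqref{amplify}, and note that $D\le H=Z_0$.

(ii) By (R1) and the law of large numbers, there is $L$ such that for large $t$, with probability at least $1/2$, the walk visits $[t,t+L]$ at a time in $[t/(2m),2t/m]$. So some deterministic $k$ in this range has $\pi:=\bP(t\le S_k\le t+L)\ge c/t$. By Lemma \ref{variance}, the variable $\sum_{|v|=k}\ox_v\one\{t\le s_v\le t+L\}$, of mean $\pi$, has variance at most $C(\pi/k+\theta^{\sqrt k})\le C\pi^2$. It therefore exceeds $\pi/2$ with probability bounded below, uniformly in large $t$. In that case it has at least $\pi e^t/2\ge ce^t/t$ non-zero terms, and \eqref{amplify} applies at level $t+L$.

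(iii) The distribution function $F$ of $H$ satisfies $F(y)\le\bE\prod_iF(y/a_i)$. Let $\mathcal L_t$ be the set of words $v$ with $s_v>t$ whose parent $w$ has $s_w\le t$. Apply the inequality successively to all words $w$ with $s_w\le t$ and $|w|<n$, discard the factors outside $\mathcal L_t$, and let $n\to\infty$. This gives $F(y)\le\bE\prod_{v\in\mathcal L_t}F(y/A_v)$. By (R1), there is $L$ such that $\sum_{v\in\mathcal L_t}\ox_v\one\{s_v\le t+L\}$ has mean at least $3/4$ for all $t$. This sum is at most one. So with probability at least $1/2$, it is at least $1/2$ and has at least $e^t/2$ non-zero terms. As in \eqref{amplify}, $1-F(y_0e^{\beta(t+L)})\le2e^{-t}$ if $F(y_0)\ge3/4$.
\end{proof}

\section{The fixpoints of the RDE}\label{secfix}

\subsection{Trees with Poisson decorations}\label{secdec}

We first recall the fixpoint of \cite{crw} in a convenient form. Let $\cS^k$ be built like $\cT_k$, but from segments of lengths $W^{(v)}$, $|v|=k$, rooted at one end and marked at the other. Since $W=a_0W^{(0)}+a_1W^{(1)}$, we have $\cS^k\subseteq\cS^{k+1}$, with Hausdorff distance at most $\sup_{|v|=k+1}A_vW^{(v)}$. For $r>p$,
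$$\bE\sum_{|v|=k}(A_vW^{(v)})^r=\kappa(r)^k\,\bE[W^r].$$
Hence each $\cS^k$ is compact, and the completion $\cT$ of $\bigcup_k\cS^k$ is a compact marked $\bR$-tree with height moments of all orders. It is $\cF$-measurable, has spine length $W$, and satisfies $\cT=g_\beta(\xi,\cT^{(i)},i\ge0)$. By the same moment computation,
$$R_k:=\sup_{|v|=k}A_v\hgt(\cT^{(v)})\to0\qquad\text{a.s.}$$

Fix $h\ge0$, and let $\rho_v^*$ be the root of the piece $hA_v\cT^{(v)}$ of $h\cT$. For each infinite word $\omega\in\bN^\infty$, the points $\rho^*_{\omega|k}$ converge to a point $\rho_\omega^*$, and $d(\rho^*_{\omega|k},\rho_\omega^*)\le hR_k$. Let $\mu$ be the random probability measure on $\bN^\infty$ that gives mass $\ox_v$ to the words starting with $v$.

\begin{definition}[Decorated tree]\rm
Let $\cM_\xi=\{\Lambda\in\cM\colon\Theta_s\Lambda=\Lambda\text{ for all }s\in\bG\}$. For $h\ge0$ and $\Lambda\in\cM_\xi$, take a point process on $\bN^\infty\times\bT$ that is, given $\cF$, Poisson with intensity $\mu\otimes\Lambda$. For each of its atoms $(\omega,\tau)$, graft $\tau$ by its root onto $h\cT$ at $\rho_\omega^*$. Keep the root and mark of $h\cT$. We denote the resulting tree by $\cT_{h,\Lambda}$ and its law by $\eta_{h,\Lambda}$.
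\end{definition}

Only finitely many grafted trees are higher than any $\delta>0$. So $\cT_{h,\Lambda}$ is compact, and it is the a.s.\ limit in $\bT_{\rm m}$ of trees with finitely many grafts. If $\bG=\bR$, separating height and shape shows that $\cM_\xi$ consists of the measures
\begin{equation}\label{polar}
\Lambda(\phi)=\int_0^\infty\!\!\int\phi(y\tau)\,\varsigma(d\tau)\,y^{-1-p}dy,\qquad\varsigma\text{ a finite measure on }\{\hgt=1\}.
\end{equation}

\begin{proposition}\label{family}
For $h\ge0$ and $\Lambda\in\cM_\xi$, the law $\eta_{h,\Lambda}$ is an admissible fixpoint with mean spine length $h$, and
\begin{equation}\label{recover}
\Theta_s\eta_{h,\Lambda}\to\Lambda\qquad\text{as }s\to\infty\text{ in }\bG.
\end{equation}
In particular, it determines $(h,\Lambda)$. If $\Lambda\ne0$, then $\eta_{h,\Lambda}(\hgt>y)$ is of exact order $y^{-p}$.
\end{proposition}

\begin{proof}
Take the atoms $(\omega,\tau)$ whose word starts with $i$, delete that letter and replace $\tau$ by $a_i^{-1}\tau$. Given $\cF$, this yields independent Poisson processes with intensities $\mu^{(i)}\otimes\Theta_{\log\xi_i}\Lambda=\mu^{(i)}\otimes\Lambda$. So $\cT_{h,\Lambda}$ is the concatenation of i.i.d.\ copies of itself that are independent of $\xi$.

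For $s\in\bG$, the tree $e^{-\beta s}\cT_{h,\Lambda}$ is distributed as $\cT_{e^{-\beta s}h,\,e^{-s}\Lambda}$. Let $\phi\in\cC$ vanish on $\{\hgt\le2\delta\}$. The number $N$ of grafts higher than $\delta$ in this tree is Poisson with mean $e^{-s}\Lambda(\hgt>\delta)$, so $\bP(N\ge2)=O(e^{-2s})$. If $N=0$, then $\phi$ vanishes unless $e^{-\beta s}h\,\hgt(\cT)>\delta$, which has probability $o(e^{-s})$. Given $N=1$, the large graft has law $\Lambda(\,\cdot\mid\hgt>\delta)$, and the height of the rest of the tree tends to zero in probability. This proves \eqref{recover}.

Finally, $\Lambda(\hgt>e^{\beta s})=e^{-s}\Lambda(\hgt>1)$ for $s\in\bG$, and $\hgt(\cT_{h,\Lambda})$ exceeds the height of the highest graft by an amount between $0$ and $h\,\hgt(\cT)$.
\end{proof}

\subsection{Large pieces and a sufficient condition for convergence}

The pieces of generation $n$ cut each path $\llbracket\rho,y\rrbracket$ of $\cT_n$ into segments of length at most $M_n$. The \textit{trimmed length} of the path is its length minus that of its longest segment. Let $Q_n'$ be the trimmed length of the spine, and let $Q_n$ be the supremum of the trimmed lengths over all $y\in\cT_n$.

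\begin{lemma}\label{trim}
If $\eta$ is admissible and $(M_n)$ is tight, then $\sup_n\bE[Q_n^r]<\infty$ for some $r>p$.
\end{lemma}

\begin{proof}
Choose $q$ and $r$ with $1<q<p<r<2q$. By Lemma \ref{tails}(i), $\sup_n\|M_n\|_q<\infty$. If $Y,Y'\ge0$ are independent, then $\bP(Y\wedge Y'>y)\le\bE[Y^q]\bE[Y'^q]y^{-2q}$, whence
\begin{equation}\label{min}
\|Y\wedge Y'\|_r\le C\max(\|Y\|_q,\|Y'\|_q).
\end{equation}
When two paths are joined, the trimmed length of the result is the sum of their trimmed lengths plus the smaller of their two longest segments. Applying this recursively to the spine gives
$$Q_n'\le\sum_{j=0}^{n-1}\sum_{w\in\{0,1\}^j}A_w\Big(M_{n-j-1}'^{(w0)}\wedge M_{n-j-1}'^{(w1)}\Big).$$
The minima in the $j$-th term are independent of $\cF_j$. By Minkowski's inequality given $\cF_j$, \eqref{min} and \eqref{mesh},
$$\|Q_n'\|_r\le C\sum_{j=0}^{n-1}\|L_j\|_r\,\kappa_0(q)^{(n-j-1)/q}\le C.$$
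For general paths, the same rule gives
$$Q_{n+1}\le\sup_{i\ge0}a_iQ_n^{(i)}+Q_n'^{(0)}+\Big(M_n^{(0)}\wedge\sup_{i\ge1}a_iM_n^{(i)}\Big).$$
The two variables in the minimum are independent, and the second is at most $M_{n+1}$. Hence $\|Q_{n+1}\|_r\le\kappa(r)^{1/r}\|Q_n\|_r+C$. As $Q_0=0$ and $\kappa(r)<1$, the claim follows.
\end{proof}

Given $\delta>0$, call $u\in\bN^n$ and its piece $P_u$ \textit{large} if $A_uH_u>\delta$. For $k\le n$, let $B_{n,k}$ be the event that two large words have the same first $k$ letters, and set
$$E_{n,k}=B_{n,k}^c\cap\Big\{\sup_{|v|=k}A_vQ_{n-k}^{(v)}\le\delta\Big\}.$$
In the situation of Lemma \ref{trim},
\begin{equation}\label{good}
\bP(E_{n,k}^c)\le\bP(B_{n,k})+C\delta^{-r}\kappa(r)^k.
\end{equation}

\begin{lemma}\label{onepiece}
On $E_{n,k}$, each $v\in\bN^k$ satisfies one of the following.
\begin{enumerate}
\item[\rm(i)] No large word starts with $v$, and $\hgt(P_v)\le2\delta$.
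\item[\rm(ii)] Exactly one large word $u$ starts with $v$, we have $d(\rho_v,\rho_u)\le2\delta$, and every point of $P_v$ is within $2\delta$ of $P_u\cup\{\rho_v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a path in $P_v$ that starts at $\rho_v$. Apart from its longest segment, it has length at most $\delta$. The longest segment lies in a large piece or has length at most $\delta$. So the path has length at most $2\delta$ outside large pieces, and all claims follow.
\end{proof}

\begin{proposition}\label{suff}
Let $\eta$ be admissible, and suppose that $\Lambda_n\to\Lambda\in\cM_\xi$ in probability. Then $h=\bE[D]$ is finite and $\Phi_\beta^n(\eta)\to\eta_{h,\Lambda}$ weakly.
\end{proposition}

\begin{proof}
By \eqref{MLambda}, $(M_n)$ is tight. So $h<\infty$ by Lemma \ref{tails}(i), and Lemma \ref{trim} applies. Fix $k\ge1$ and $\delta>0$ with $\Lambda(\hgt=\delta)=0$, and put $\lambda=\Lambda(\hgt>\delta)$.

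\smallskip\noindent\textit{Step 1: the large pieces.}
Let $N_{n,k}$ be the point process on $\bN^k\times\bT$ with an atom $(u|k,P_u)$ for each large $u$. Let $N_k$ have an atom $(\omega|k,\tau)$ for each graft $(\omega,\tau)$ of $\cT_{h,\Lambda}$ with $\hgt(\tau)>\delta$. Given $\cF$, the process $N_k$ is Poisson, with intensity $\ox_v\Lambda(\,\cdot\,;\hgt>\delta)$ on $\{v\}\times\bT$. In the decomposition
$$\Lambda_n=\sum_{|v|=k}\ox_v\,\Theta_{s_v}\Lambda_{n-k}^{(v)},$$
the term indexed by $v$ converges in probability to $\ox_v\Theta_{s_v}\Lambda=\ox_v\Lambda$, and the sum converges to the sum of these limits. So the conditional intensity of $N_{n,k}$ converges weakly, in probability, to that of $N_k$. Given $\cF$, the words $u$ contribute independently, each with probability at most $\eta(\hgt>\delta/\max_{|u|=n}A_u)$, which tends to zero. By Poisson approximation, the conditional law of $N_{n,k}$ given $\cF$ converges weakly, in probability, to that of $N_k$.

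This has two consequences. First, $\limsup_n\bP(B_{n,k})\le\lambda^2\,\bE\sum_{|v|=k}\ox_v^2=\lambda^2\theta^k$. Second,
\begin{equation}\label{Mnk}
M_{n,k}:=\sup\big\{A_uH_u\colon u\in\bN^k\times\{0,1\}^{n-k}\big\}\to0\quad\text{in probability as }n\to\infty.
\end{equation}
Indeed, the convergence of $N_{n,k+l}$ gives $\limsup_n\bP(M_{n,k}>\delta)\le\lambda\,\kappa_0(p)^l$ for every $l$, and $\delta$ can be taken arbitrarily small.

\smallskip\noindent\textit{Step 2: the spines of generation $k$.}
For each $v\in\bN^k$, we have $D(P_v)\to hA_vW^{(v)}$ in probability by \eqref{spine}. Moreover, $D(P_v)\le A_vQ_{n-k}^{(v)}+M_{n,k}$, and for $I\subset\bN^k$,
$$\bE\sum_{v\in\bN^k\setminus I}A_v^r\Big((Q_{n-k}^{(v)})^r+(W^{(v)})^r\Big)\le C\sum_{v\in\bN^k\setminus I}\bE[A_v^r].$$
The bound does not depend on $n$ and is arbitrarily small for a suitable finite $I$. With \eqref{Mnk}, this gives
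$$\epsilon_{n,k}:=\sup_{|v|=k}\big|D(P_v)-hA_vW^{(v)}\big|\to0\quad\text{in probability as }n\to\infty.$$

\noindent\textit{Step 3: comparison of the trees.}
For a finite point measure $N$ on $\bN^k\times\bT$, let $\cG(N)$ be $h\cT$ with $\tau$ grafted at $\rho_v^*$ for each atom $(v,\tau)$. This is continuous in $N$, so $\cG(N_{n,k})\to\cG(N_k)$ in distribution by Step 1. Removing the small grafts of $\cT_{h,\Lambda}$ and moving the others shows that
\begin{equation}\label{cmp1}
\dm(\cG(N_k),\cT_{h,\Lambda})\le\delta+hR_k.
\end{equation}

Now work on $E_{n,k}\cap\{M_{n,k}\le\delta\}$. Let $\cS_n^k\subseteq\cT_n$ be the union of the spines of the $P_v$, $|v|=k$. We turn $\cT_n$ into $\cG(N_{n,k})$ by four operations, and record their cost in $\dm$.
\begin{itemize}
\item Keep only $\cS_n^k$ and the large pieces, with the induced metric. By Lemma \ref{onepiece}, this costs at most $2\delta$.
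\item Attach each large $P_u$ by its root at $\rho_{u|k}$. Since $M_{n,k}\le\delta$, the word $u$ has a letter $u_j\ge2$ with $j>k$. The piece $P_{u|j}$ meets the rest of $\cT_n$ only at its root, and that rest contains $\cS_n^k$ and all other large pieces. So all paths from $P_u$ to these sets pass through $\rho_u$. By Lemma \ref{onepiece}, distances change by at most $4\delta$, at a cost of at most $2\delta$.
\item Change the edge lengths of $\cS_n^k$ from $D(P_v)$ to $hA_vW^{(v)}$, which turns it into $h\cS^k$. A path uses at most $2^{k+1}$ edges, so this costs at most $2^k\epsilon_{n,k}$.
\item Enlarge $h\cS^k$ to $h\cT$, at a cost of at most $hR_k$.
\end{itemize}
Hence, on this event,
\begin{equation}\label{cmp2}
\dm(\cT_n,\cG(N_{n,k}))\le4\delta+2^k\epsilon_{n,k}+hR_k.
\end{equation}
By \eqref{good} and Step 1, the probability of the event tends to one as $n\to\infty$ and then $k\to\infty$. Apply a bounded Lipschitz function on $\bT_{\rm m}$, use \eqref{cmp1} and \eqref{cmp2}, and let $n\to\infty$, $k\to\infty$ and $\delta\to0$, in this order. This gives $\cT_n\to\cT_{h,\Lambda}$ in distribution.
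\end{proof}

\subsection{First main result: classification of the fixpoints}

\begin{theorem}\label{class}
The map $(h,\Lambda)\mapsto\eta_{h,\Lambda}$ is a bijection from $[0,\infty)\times\cM_\xi$ onto the set of fixpoints of $\Phi_\beta$ with $\bP(H>y)=O(y^{-p})$. If $m<\infty$, it is a bijection onto the set of all admissible fixpoints.
\end{theorem}

\begin{proof}
By Proposition \ref{family} and Lemma \ref{tails}(iii), it remains to show that a fixpoint $\eta$ with $\bP(H>y)\le Cy^{-p}$ for all $y>0$ is of the form $\eta_{h,\Lambda}$.

Let $\phi\in\cC$ be $1$-Lipschitz, bounded by one and zero on $\{\hgt\le2\delta\}$. The function $G(s)=\Theta_s\eta(\phi)$ is bounded and continuous on $\bR$. Fix $s$, and put $\epsilon=e^{-\beta s}$ and $b_i=\epsilon a_iH_i$. If $I$ maximises $b_i$, then $\epsilon\cT_1$ has height at most $2b_I$ and is within $d_{\rm GH}$-distance $2\sup_{j\ne I}b_j$ of $\epsilon a_I\tau_I$. Therefore
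$$\Big|\phi(\epsilon\cT_1)-\sum_i\phi(\epsilon a_i\tau_i)\Big|\le\big(2+\delta^{-1}\big)\sum_i\one\{b_i>\delta\}\sup_{j\ne i}b_j.$$
Given $\xi$, the $b_i$ are independent, and $\sum_i\bP(b_i>y\mid\xi)\le C\epsilon^py^{-p}$. As $p>1$, this also gives $\bE[\sup_jb_j\mid\xi]\le C\epsilon$. So the right-hand side has mean at most $C_\delta\epsilon^{p+1}$. Multiplying by $e^s=\epsilon^{-p}$ and using that $\cT_1$ has law $\eta$, we find
$$|G(s)-\bE[G(s+X)]|\le C_\delta e^{-\beta s},\qquad s\in\bR.$$
Since $\sum_n\bE[e^{-\beta S_n}]<\infty$, the limit $\widetilde G(s)=\lim_n\bE[G(s+S_n)]$ exists locally uniformly, and $|\widetilde G(s)-G(s)|\le C_\delta e^{-\beta s}$. By (R2), $\widetilde G$ is constant on $\bG$. Thus
$$|\Theta_s\eta(\phi)-\Theta_t\eta(\phi)|\le C_\delta\big(e^{-\beta s}+e^{-\beta t}\big),\qquad s,t\in\bG,$$
where $C_\delta$ depends on $\phi$ only through $\delta$. For each $\chi\in\cC$, the finite measures $\chi\cdot\Theta_s\eta$ are therefore Cauchy in the bounded Lipschitz metric as $s\to\infty$ in $\bG$. This metric is complete. So $\Theta_s\eta$ converges along $\bG$ to some $\Lambda\in\cM$, and $\Lambda\in\cM_\xi$ because $\Theta_t\Theta_s=\Theta_{t+s}$.

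As $\min_{|u|=n}s_u\to\infty$, formula \eqref{Lambdan} gives $\Lambda_n\to\Lambda$ a.s. By Proposition \ref{suff}, $\eta=\Phi_\beta^n(\eta)\to\eta_{h,\Lambda}$ with $h=\bE[D]$.
\end{proof}

\subsection{Further fixpoints when the entropy is infinite}

\begin{proposition}\label{exotic}
There is $\xi$ with a.s.\ finitely many non-zero terms such that, for every $h\ge0$, some admissible fixpoint with mean spine length $h$ is not of the form $\eta_{h,\Lambda}$.
\end{proposition}

\begin{proof}
We will choose integers $N_1<N_2<\cdots$ inductively, so large that $q_1=1$ and $q_{k+1}=4^k/N_k$ satisfy $q_{k+1}\le q_k/2$. Let $\bP(K\ge k)=q_k$, $k\ge1$, and
$$\xi_0=\xi_1=\tfrac14,\qquad\xi_i=\frac1{2N_K}\quad\text{for }2\le i\le N_K+1,\qquad\xi_i=0\quad\text{otherwise}.$$
Then $\beta=1/2$ and $p=2$. Let $K_u$ be the copy of $K$ that determines $(\xi_{ui},i\ge0)$.

\smallskip\noindent\textit{Step 1: choice of $N_k$.}
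Let $\cV_k$ be the set of words that have no prefix $wi$ with $K_w\ge k$ and $i\ge2$. Put
$$Y_k=\sum_{u\in\bU}\ox_u^2\one\{K_u=k\},\quad Y_k'=\sum_{u\in\cV_k}\ox_u^2\one\{K_u=k\},\quad Y_k''=\sum_{u\in\cV_k}\ox_u^2\one\{K_u>k\}.$$
Suppose that $N_1,\ldots,N_{k-1}$, and hence $q_1,\ldots,q_k$, are fixed. We have $\{0,1\}^n\subset\cV_k$ for all $n$, and $\bP(K=k)\ge q_k/2$. So $Y_k'>0$ a.s., and there is $\epsilon_k>0$, not depending on later choices, with $\bP(Y_k'<\epsilon_k)\le2^{-k}$. The function
$$b_k(r)=2\cdot4^{-r}+\sum_{j<k}(q_j-q_{j+1})N_j(2N_j)^{-r}$$
is already determined, and $b_k(1)=1-q_k/2$. Pick $r_k\in(0,1)$ with $b_k(r_k)<1$. Then
$$\bE\big[(Y_k'')^{r_k/2}\big]\le\bE\sum_{u\in\cV_k}\ox_u^{r_k}\one\{K_u>k\}=\frac{q_{k+1}}{1-b_k(r_k)}.$$
So $\bP(Y_k''>2^{-k}\epsilon_kN_k^{-2})\le C_kN_k^{r_k-1}$, where $C_k$ is already determined. Choose $N_k$ so large that this is at most $2^{-k}$. By the Borel--Cantelli lemma, a.s.
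\begin{equation}\label{negl}
Y_k''\le2^{-k}N_k^{-2}Y_k'\qquad\text{for all large }k.
\end{equation}

\noindent\textit{Step 2: an $\cF$-measurable solution of $V=\sum_i\xi_i^2V^{(i)}$.}
Since $\sum_i\xi_i^2\le1/2$, we have $Y_k\le2$. So $y_k=\bE[Y_k]$ satisfies $\Var(Y_k)\le2y_k$, and also $y_k\ge q_k/2$. Put $\lambda_k=y_{k+1}/(4N_k)\ge N_k^{-2}/2$ and
$$Z_k=(2N_k)^{-2}\sum_{u\in\cV_k}\ox_u^2\one\{K_u=k\}\sum_{i=2}^{N_k+1}Y_{k+1}^{(ui)}.$$
Splitting words at their first prefix outside $\cV_k$ gives
$$0\le Y_k-Y_k'\le\frac{Y_k'+Y_k''}{2N_k},\qquad0\le Y_{k+1}-Z_k\le2Y_k''.$$
Given $\cV_k$ and $(K_u,u\in\cV_k)$, the variables $Y_{k+1}^{(ui)}$ in $Z_k$ are independent copies of $Y_{k+1}$. Hence
$$\bE\Big|\frac{Z_k}{\lambda_kY_k'}-1\Big|\le\frac{\sqrt{2N_ky_{k+1}}}{N_ky_{k+1}}\le2^{1-k}.$$
Together with \eqref{negl} and $N_k\ge4^k$, these bounds show that $\sum_k|Y_{k+1}/(\lambda_kY_k)-1|<\infty$ a.s. So $V=\lim_kY_k/(\lambda_1\cdots\lambda_{k-1})$ exists a.s.\ in $(0,\infty)$. The sum in $Y_k=\one\{K_\emptyset=k\}+\sum_i\xi_i^2Y_k^{(i)}$ is finite, so $V=\sum_i\xi_i^2V^{(i)}$ a.s.

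\smallskip\noindent\textit{Step 3: the fixpoint.}
Let $\nu$ be the finite measure on $\bN^\infty$ that gives mass $\ox_u^2V^{(u)}$ to the words starting with $u$. Given $\cF$, take a Poisson process of intensity $\nu(d\omega)\,4y^{-5}dy$, and for each atom graft a segment of length $y$ onto $h\cT$ at $\rho_\omega^*$. Since $a_i^4=\xi_i^2$, the argument of Proposition \ref{family} shows that the law of this tree is an admissible fixpoint.

Suppose that its height had tail $O(y^{-2})$. Then so would the longest segment, which is the height for $h=0$. By Theorem \ref{class}, the law for $h=0$ would be some $\eta_{0,\Lambda}$. Computing the probability of $\{\hgt\le e^{s/2}\}$ in both descriptions gives $\bE[\exp(-e^{-2s}V)]=\exp(-\lambda e^{-s})$ for $s\in\bG$, where $\lambda=\Lambda(\hgt>1)$. Since $V=\sum_{|u|=n}\ox_u^2V^{(u)}$, we get
$$\bE[e^{-V}\mid\cF_n]=\prod_{|u|=n}\exp(-\lambda\ox_u)=e^{-\lambda}\qquad\text{for all }n.$$
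As $V$ is $\cF$-measurable, it is a positive constant. This contradicts $V=\sum_i\xi_i^2V^{(i)}$. So the height tail is not $O(y^{-2})$, and the fixpoint is not of the form $\eta_{h,\Lambda}$.
\end{proof}

\begin{remark}\rm
By Theorem \ref{class}, this $\xi$ has $m=\infty$. The variable $V$ is a non-zero endogenous fixpoint of a smoothing transform with characteristic exponent $1/2$. Such fixpoints are excluded by \cite[Theorem 6.2(b)]{abm} under the integrability assumption (A4) of that paper, so the example also shows that (A4) cannot simply be omitted there.
\end{remark}

\section{Domains of attraction}\label{secattr}

\subsection{Second main result: necessary and sufficient conditions for attraction}

\begin{theorem}\label{attr}
Let $\eta$ be admissible and $h\ge0$.
\begin{enumerate}
\item[\rm(i)] For every $\xi$, we have $\Phi_\beta^n(\eta)\to\eta_{h,0}$ weakly if and only if $\bE[D]=h$ and $M_n\to0$ in probability. The latter condition holds whenever $\bP(H>y)=o(y^{-p})$.
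\item[\rm(ii)] Suppose that $m<\infty$. If $\Phi_\beta^n(\eta)$ converges weakly, its limit is one of the fixpoints in Theorem \ref{class}. For $\Lambda\in\cM_\xi$, we have $\Phi_\beta^n(\eta)\to\eta_{h,\Lambda}$ weakly if and only if $\bE[D]=h$ and $\Lambda_n\to\Lambda$ in probability.
\end{enumerate}
\end{theorem}

When $X$ has finite variance, these conditions can be read off directly from $\eta$. If $\sigma^2=0$, then $\Lambda_n=\Theta_{nm}\eta$ is already explicit. Otherwise we have the following.

\begin{theorem}\label{explicit}
Suppose that $0<\sigma^2<\infty$. Let $\eta$ be a law on $\bT_{\rm m}$ and $h\ge0$.
\begin{enumerate}
\item[\rm(i)] The law $\eta$ is admissible with $\Phi_\beta^n(\eta)\to\eta_{h,0}$ if and only if $\bE[D]=h$ and \eqref{window} holds.
\item[\rm(ii)] Suppose that $X$ has a bounded density, and let $\Lambda\in\cM_\xi$. Then $\eta$ is admissible with $\Phi_\beta^n(\eta)\to\eta_{h,\Lambda}$ if and only if $\bE[D]=h$ and, for every $c>0$,
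\begin{equation}\label{average}
\frac1{c\sqrt t}\int_t^{t+c\sqrt t}\Theta_s\eta\,ds\longrightarrow\Lambda\qquad\text{in }\cM\text{ as }t\to\infty.
\end{equation}
\end{enumerate}
\end{theorem}

For the stable tree, no side condition remains. In the next statement, $\Phi_\beta$ acts on all laws on $\bT_{\rm m}$, with the convention of \cite{crw} for non-compact concatenations.

\begin{corollary}\label{stable}
Let $\alpha\in(1,2]$, $\beta=1-1/\alpha$ and $p=\alpha/(\alpha-1)$. Let $\xi=(Y_0,Y_1,Y_2,Y_3\pi_j,j\ge1)$ for independent $(Y_0,Y_1,Y_2,Y_3)\sim{\rm Dir}(\beta,\beta,\beta,1-2\beta)$ and $(\pi_j)\sim{\rm PD}(1-\beta,1-2\beta)$, with $Y_3=0$ if $\alpha=2$. For $h>0$, $\eta_{h,0}$ is the law of the marked $\alpha$-stable tree, scaled to have mean spine length $h$. Furthermore, the following hold.
\begin{enumerate}
\item[\rm(i)] The fixpoints of $\Phi_\beta$ are exactly the laws $\eta_{h,\Lambda}$ with $h\ge0$ and $\Lambda$ as in \eqref{polar}.
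\item[\rm(ii)] For $h>0$, we have $\Phi_\beta^n(\eta)\to\eta_{h,0}$ if and only if $\bE[D]=h$ and \eqref{window} holds.
\item[\rm(iii)] For $(h,\Lambda)\ne(0,0)$, we have $\Phi_\beta^n(\eta)\to\eta_{h,\Lambda}$ if and only if $\bE[D]=h$ and \eqref{average} holds for every $c>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The marked stable tree is a fixpoint with height moments of all orders \cite[Theorem 3.8 and Corollary 4.3]{crw}. So it has $\Lambda=0$, by Theorem \ref{class} and Proposition \ref{family}.

Each of $Y_0,Y_1,Y_2$ is ${\rm Beta}(\beta,1)$. For $\alpha<2$, the size-biased version of $Y_3$ is ${\rm Beta}(2-2\beta,3\beta)$, and a size-biased pick from $(\pi_j)$ is ${\rm Beta}(\beta,2-3\beta)$ \cite[Chapter 3]{pitman}. Their product is ${\rm Beta}(\beta,2)$. So in all cases, $e^{-X}$ has density
$$3\beta y^\beta+\beta(1-2\beta)y^{\beta-1}(1-y),\qquad0<y<1.$$
Thus $X$ has a bounded density and finite variance, and $\bG=\bR$.

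It remains to deal with admissibility, which is automatic for $\alpha=2$. For $\alpha<2$, $j^\alpha\xi_j$ has an a.s.\ limit in $(0,\infty)$ \cite[Chapter 3]{pitman}. Hence the concatenation of i.i.d.\ compact trees of height $H$ is a.s.\ compact if $\sum_j\bP(H>\delta j^{\alpha\beta})<\infty$ for all $\delta>0$, and a.s.\ non-compact otherwise. So the iterates of a non-admissible law eventually equal $\eta_{0,0}$, the law of the one-point tree. Such a law is not a fixpoint and is not attracted to any other limit. Now apply Theorems \ref{class} and \ref{explicit}.
\end{proof}

\begin{remark}\rm
Start from a segment of length $H=D$. If $\bP(H=e^{j^3})$ is proportional to $je^{-pj^3}$, $j\ge1$, then $y^p\,\bP(H>y)$ is unbounded, but the left-hand side of \eqref{window} is $O(t^{1/3})$. So the iterates converge to a multiple of the stable tree. If instead $\bP(H>y)\sim y^{-p}$, they converge to a multiple of the stable tree decorated with segments.
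\end{remark}

\subsection{Necessity for the undecorated fixpoint}

\begin{lemma}\label{neczero}
If $\eta$ is admissible, $\bE[D]=h$ and $\Phi_\beta^n(\eta)\to\eta_{h,0}$, then $M_n\to0$ in probability.
\end{lemma}

\begin{proof}
For $1\le k\le n$, let $\mathcal R_{n,k}$ be the union of the spines of the finitely many pieces $P_v$, $v\in\{0,\ldots,k\}^k$. It is a subtree of $\cT_n$ that contains the root. By \eqref{spine}, it converges in probability as $n\to\infty$ to the corresponding subtree of $h\cT$. These limits increase with $k$, and their union is dense in $h\cT$. The tree $\mathcal R_{n,k}$ is a union of spines of pieces of generation $n$. By \eqref{mesh} and Lemma \ref{tails}(i), the length $\ell_{n,k}$ of the longest one tends to zero in probability. So we can let $k_n\to\infty$ so slowly that $\mathcal R_n:=\mathcal R_{n,k_n}\to h\cT$ and $\ell_{n,k_n}\to0$ in probability.

Let $J_\epsilon(\tau)$ be the largest number of points of $\tau$ with mutual distances greater than $\epsilon$. If $d_{\rm GH}(\tau,\tau')<\gamma<\epsilon/2$, then $J_{\epsilon+2\gamma}(\tau)\le J_\epsilon(\tau')\le J_{\epsilon-2\gamma}(\tau)$. So for all but countably many $\epsilon$, the map $J_\epsilon$ is a.s.\ continuous at $h\cT$. For such $\epsilon$, the integer-valued variables $J_\epsilon(\mathcal R_n)\le J_\epsilon(\cT_n)$ have the same limit in distribution. They are therefore equal with probability tending to one.

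When they are equal, every $y\in\cT_n$ is within $\epsilon$ of $\mathcal R_n$. If $y\in P_u$ with $|u|=n$, the path $\llbracket\rho_u,y\rrbracket$ then has length at most $\epsilon$ outside $\mathcal R_n$, and at most $\ell_{n,k_n}$ inside. Hence $M_n\le\epsilon+\ell_{n,k_n}$.
\end{proof}

\subsection{Necessity under finite entropy and the proof of Theorem \ref{attr}}

\begin{lemma}\label{necgen}
Suppose that $m<\infty$, that $\eta$ is admissible and that $\eta_n:=\Phi_\beta^n(\eta)\to\eta^*$ weakly. Then $\eta^*=\eta_{h,\Lambda}$ for some $h\ge0$ and $\Lambda\in\cM_\xi$, and $\Lambda_n\to\Lambda$ in probability.
\end{lemma}

\begin{proof}
By Lemma \ref{tails}(ii), for each $\delta>0$ there is $C_\delta$ with
\begin{equation}\label{dom}
\eta_n(\hgt>\delta e^{\beta s})\le C_\delta\,e^{-s}(1+s),\qquad n\ge0,\ s\ge0,
\end{equation}
and the same bound holds for $\eta^*$. Consider a concatenation of i.i.d.\ trees with any of these laws. The probability that some piece $i>I$ is higher than $\delta$ is at most $C_\delta\bE\sum_{i>I}\xi_i(1-\log\xi_i)$, which tends to zero as $I\to\infty$. The concatenation of finitely many trees is continuous. So $\eta^*$ is an admissible fixpoint, and $\eta^*=\eta_{h,\Lambda}$ by Theorem \ref{class}.

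Next we show that, for every $\delta>0$,
\begin{equation}\label{nocluster}
\lim_{k\to\infty}\sup_{n\ge k}\bP(E_{n,k}^c)=0.
\end{equation}
On $B_{n,k}$, some word $w$ with $k\le|w|<n$ has two children whose pieces are higher than $\delta$. Put $\mathcal E_w=-\sum_i\xi_{wi}\log\xi_{wi}$, which has mean $m$ and is independent of $\ox_w$. Conditioning on $\cF_{|w|+1}$ and using \eqref{dom},
$$\bP(B_{n,k})\le\sum_{|w|\ge k}\bE\Big[1\wedge C_\delta^2\,\ox_w^2(1+s_w+\mathcal E_w)^2\Big].$$
This is the tail of a convergent series. Indeed, $\sum_w\bE[\ox_w^2(1+s_w)^2]=\int e^{-s}(1+s)^2U(ds)<\infty$ by (R1), and
$$\sum_{w\in\bU}\bE\big[1\wedge\ox_w^2\mathcal E_w^2\big]=\bE\int\big(e^s\wedge\mathcal E_\emptyset^2e^{-s}\big)U(ds)\le C\,\bE[\mathcal E_\emptyset]<\infty.$$
With \eqref{good}, this proves \eqref{nocluster}.

For $\phi\in\cC$, put $\psi=1-e^{-\phi}\in\cC$ and $\Pi_{n,k}(\phi)=\sum_{|v|=k}\phi(P_v)$. Then
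$$\bE\big[e^{-\Pi_{n,k}(\phi)}\big]=\bE\prod_{|v|=k}\big(1-\ox_v\Theta_{s_v}\eta_{n-k}(\psi)\big).$$
Since $\sum_{|v|=k}\ox_v(1+s_v)<\infty$ a.s., \eqref{dom} and dominated convergence allow us to replace $\eta_{n-k}$ by $\eta_{h,\Lambda}$ in the limit $n\to\infty$. By \eqref{recover} and $\max_{|v|=k}\ox_v\to0$,
\begin{equation}\label{laplace}
\lim_{k\to\infty}\lim_{n\to\infty}\bE\big[e^{-\Pi_{n,k}(\phi)}\big]=e^{-\Lambda(\psi)}.
\end{equation}
Let $\phi$ vanish on $\{\hgt\le\delta_0\}$, take $\chi\in\cC$ with $\chi\ge\one\{\hgt>\delta_0\}$, and let $\delta<\delta_0/2$. In case (ii) of Lemma \ref{onepiece}, we have $d_{\rm GH}(P_v,P_u)\le4\delta$ and $\hgt(P_u)\le\hgt(P_v)$. So on $E_{n,k}$,
$$|\Pi_{n,k}(\phi)-\Pi_{n,n}(\phi)|\le\gamma\,\Pi_{n,k}(\chi),\qquad\gamma:=4\delta\,{\rm Lip}(\phi),$$
and consequently
$$\bE\big|e^{-\Pi_{n,k}(\phi)}-e^{-\Pi_{n,n}(\phi)}\big|\le\bP(E_{n,k}^c)+1-\bE\big[e^{-\Pi_{n,k}(\gamma\chi)}\big].$$
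By \eqref{nocluster} and \eqref{laplace}, the upper limit of the right-hand side as $n\to\infty$ and then $k\to\infty$ is at most $\gamma\Lambda(\chi)$. Letting $\delta\to0$ gives $\bE[e^{-\Pi_{n,n}(\phi)}]\to e^{-\Lambda(\psi)}$.

Finally, $\bE[e^{-\Pi_{n,n}(\phi)}\mid\cF]=\prod_{|u|=n}(1-z_u)$, where $z_u=\bE[\psi(A_u\tau_u)\mid\cF]$. Here $\sum_uz_u=\Lambda_n(\psi)$ and $\sup_uz_u\to0$ a.s., so the product differs from $e^{-\Lambda_n(\psi)}$ by $o(1)$ a.s. Hence $\bE[e^{-\Lambda_n(\psi)}]\to e^{-\Lambda(\psi)}$ for all $\psi\in\cC$ with $\|\psi\|_\infty<1$. If $\|\psi\|_\infty<1/2$, applying this to $\psi$ and $2\psi$ shows that $e^{-\Lambda_n(\psi)}\to e^{-\Lambda(\psi)}$ in $\mathcal L^2$. So $\Lambda_n\to\Lambda$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attr}]
By \eqref{MLambda}, $M_n\to0$ in probability if and only if $\Lambda_n\to0$ in probability. By \eqref{Lambdan}, this holds if $\bP(H>y)=o(y^{-p})$, for then $\Theta_s\eta\to0$ as $s\to\infty$. Sufficiency in (i) and (ii) is Proposition \ref{suff}. Conversely, if $\Phi_\beta^n(\eta)\to\eta_{h,\Lambda}$, then $\bE[D]<\infty$ by Lemma \ref{tails}(i). By \eqref{spine}, $\bE[D]W$ and $hW$ have the same law, so $\bE[D]=h$. Lemmas \ref{neczero} and \ref{necgen} give the remaining claims.
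\end{proof}

\subsection{Moving averages and the proof of Theorem \ref{explicit}}

We assume $0<\sigma^2<\infty$ and set
$$f(s)=\Theta_s\eta(\hgt>1)=e^s\,\bP(H>e^{\beta s}),\qquad\overline f(t)=\frac1{\sqrt t}\int_t^{t+\sqrt t}f(s)\,ds,\quad t\ge1.$$
Note that $f(s)\le e^yf(s-y)$ for $y\ge0$, and hence $f(s)\le e\int_{s-1}^sf$. For $\phi\in\cC$, the function $G_\phi(s)=\Theta_s\eta(\phi)$ is at most $Cf(s-s_0)$ for some $s_0$.

\begin{lemma}\label{summab}
\begin{enumerate}
\item[\rm(i)] For large $t$ and $n=\lfloor t/m\rfloor$, we have $\overline f(t)\le C\,\bE[f(S_n);S_n\le2t]$.
\item[\rm(ii)] Suppose that $\overline f$ is bounded. Then $\eta$ is admissible, and for all $\phi\in\cC$, we have $\Lambda_n(\phi)-\bE[G_\phi(S_n)]\to0$ in $\mathcal L^1$ and
\begin{equation}\label{ui}
\lim_{L\to\infty}\limsup_{n\to\infty}\bE\big[G_\phi(S_n);|S_n-mn|>L\sqrt n\,\big]=0.
\end{equation}
\item[\rm(iii)] If $\overline f(t)\to0$, then $\bE[G_\phi(S_n)]\to0$ for all $\phi\in\cC$.
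\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s\in[t,t+\sqrt t]$, (R3) gives
$$ct^{-1/2}f(s)\le f(s)\,\bP(s-b<S_n\le s)\le e^b\,\bE[f(S_n);s-b<S_n\le s].$$
Now integrate over $s$.

(ii) and (iii). If $\overline f$ is bounded, then $G_\phi(s)\le C\sqrt{1+s}$ for $s\ge0$. So $\bE[\Lambda_n(\phi)]=\bE[G_\phi(S_n)]$ is finite, and $\eta$ is admissible. Split $\Lambda_n(\phi)=\sum_{|u|=n}\ox_uG_\phi(s_u)$ according to whether $s_u\le2mn$. The first part has variance $O(n^{-1}\bE[G_\phi(S_n)]\sqrt n)+o(1)$ by Lemma \ref{variance}. The second has mean $O(n^{-1/2})$, because $\sqrt{1+s}\le Cn^{-3/2}(s-mn)^2$ for $s>2mn$. So the $\mathcal L^1$ convergence follows once we know that $\bE[G_\phi(S_n)]$ is bounded.

It suffices to prove this boundedness, \eqref{ui} and (iii) with $f$ in place of $G_\phi$. Indeed, a shift of $f$ corresponds, up to a constant factor, to rescaling $H$, and it preserves the hypotheses on $\overline f$. For $n\ge2$, we claim that
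$$\bP(s\le S_n\le s+1)\le\frac{C\sqrt n}{n+(s-mn)^2}.$$
To see this, split $S_n$ into two independent halves. By (R3), each lies in any given unit interval with probability at most $C/\sqrt n$. If $|s-mn|\ge2$, one of them must also deviate from its mean by at least $|s-mn|/4$. Apply Chebyshev's inequality to that half and the first bound to the other.

Put $\epsilon_j=(j+1)^{-1}\int_{j^2}^{(j+1)^2}f$, $j\ge0$. This sequence is bounded in case (ii) and tends to zero in case (iii). For $j^2\le s\le(j+1)^2$, the factorisation $s-mn=(\sqrt s-\sqrt{mn})(\sqrt s+\sqrt{mn})$ gives $n+(s-mn)^2\ge c(j+1)\sqrt n\,(1+(j-\sqrt{mn})^2)$. Therefore
$$\bE[f(S_n)]\le e\int_{-1}^\infty f(s)\,\bP(s\le S_n\le s+1)\,ds\le\frac C{\sqrt n}+C\sum_{j\ge0}\frac{\epsilon_j}{1+(j-\sqrt{mn})^2}.$$
This is bounded in case (ii) and tends to zero in case (iii). If we restrict to $|S_n-mn|>L\sqrt n$ with $L$ large, only the terms with $|j-\sqrt{mn}|\ge c\sqrt L$ remain. This gives \eqref{ui}.
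\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Suppose first that $\eta$ is admissible and $\Phi_\beta^n(\eta)\to\eta_{h,\Lambda}$. Then $\Lambda_n(\hgt>1)$ is tight by Theorem \ref{attr}, and $f(s)\le C(1+s)$ for $s\ge0$ by Lemma \ref{tails}(ii). For large $t$, let $n=\lfloor t/m\rfloor$ and
$$Z_t=\sum_{|u|=n}\ox_uf(s_u)\one\{s_u\le2t\}\le\Lambda_n(\hgt>1).$$
Lemma \ref{variance} gives $\Var(Z_t)\le C(\bE[Z_t]+1)$. By Chebyshev's inequality and tightness, $\bE[Z_t]$ stays bounded as $t\to\infty$. So $\overline f$ is bounded, by Lemma \ref{summab}(i). In view of Lemma \ref{summab}(ii) and Theorem \ref{attr}, $\eta$ is therefore admissible with $\Phi_\beta^n(\eta)\to\eta_{h,\Lambda}$ if and only if $\bE[D]=h$ and
\begin{equation}\label{annealed}
\overline f\text{ is bounded and }\bE[G_\phi(S_n)]\to\Lambda(\phi)\text{ for all }\phi\in\cC.
\end{equation}

(i) For $\Lambda=0$, Lemma \ref{summab}(i) and (iii) show that \eqref{annealed} is equivalent to $\overline f(t)\to0$. Put $V=p\log H$. For $a<b$, Fubini's theorem gives
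\begin{align*}
\int_{a-1}^bf&\ge(1-e^{-1})\,\bE[e^V;a<V\le b],\\
\int_a^bf&\le\bE[e^V;a<V\le b]+\sum_{j\ge0}e^{-j}\,\bE[e^V;b+j<V\le b+j+1].
\end{align*}
So $\overline f(t)\to0$ if and only if $\bE[e^V;t<V\le t+\sqrt t\,]=o(\sqrt t)$. This is equivalent to \eqref{window}, since each window for $V$ is covered by a bounded number of windows for $\log H$, and conversely.

(ii) Both \eqref{average} and \eqref{annealed} imply that $\overline f$ is bounded, so we assume this. Fix $\phi\in\cC$, put $\lambda=\Lambda(\phi)$, and define measures $\nu_t(dy)=G_\phi(t+y\sqrt t)\,dy$ on $\bR$. Then $\limsup_{t\to\infty}\nu_t([z,z+1])\le C$, with $C$ not depending on $z$. So every sequence $t\to\infty$ has a subsequence along which $\nu_t$ converges vaguely, and each limit $\nu$ is uniformly bounded on unit intervals.

Condition \eqref{average}, tested on $\phi$, says that $\nu_t([0,c])\to\lambda c$ for all $c>0$. Replacing $t$ by $t+z\sqrt t$ and using monotonicity in $c$, this is equivalent to $\nu_t([z,z+c])\to\lambda c$ for all $z\in\bR$ and $c>0$. So it says that every limit $\nu$ equals $\lambda\,dy$.

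Let $\varphi$ be the centred normal density of variance $\sigma^2/m$. For $z\in\bR$ and $n=\lfloor(t+z\sqrt t)/m\rfloor$, the density of $(S_n-t)/\sqrt t$ converges uniformly to $\varphi(\cdot-z)$ by (R3). With \eqref{ui}, this gives
$$\bE[G_\phi(S_n)]\to(\varphi*\nu)(z)\qquad\text{along any sequence with }\nu_t\to\nu.$$
If every $\nu$ equals $\lambda\,dy$, the choice $t=mn$, $z=0$ yields $\bE[G_\phi(S_n)]\to\lambda$. Conversely, if $\bE[G_\phi(S_n)]\to\lambda$, then $\varphi*(\nu-\lambda\,dy)=0$ for every limit $\nu$. Since $\nu-\lambda\,dy$ is a tempered distribution and the Fourier transform of $\varphi$ has no zeros, $\nu=\lambda\,dy$. So \eqref{average} and \eqref{annealed} are equivalent.
\end{proof}

\end{document}
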